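\documentclass{article}
\usepackage[a4paper,top=3cm,bottom=3cm,left=2.1cm,right=2.1cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{shuffle}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}

\newcommand{\emptyword}{{\textup{\textbf{\o{}}}}}
\newcommand{\word}[1]{{\boldsymbol{#1}}}
\newcommand{\sig}{\widehat{\mathbb{X}}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\Span}{Span}

\title{A short proof of the linear independence of time-augmented signature components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
At a fixed time, the components of the signature of a time-augmented process satisfy linear relations that hold whatever the process. Bourdon, Jourdain and Andr\`es proved that a uniformly elliptic diffusion satisfies no others: every basis of words indexes a basis of the span of the truncated signature. They reduce the problem to Brownian motion by a support theorem in rough path topology, and treat Brownian motion separately. We give a direct proof by elementary It\^o calculus. In the definition of the signature, we replace integration against time by multiplication by the remaining time. The theorem then follows from one induction, a Gaussian estimate near the terminal time and a count of words. The proof applies to any It\^o process with a square-integrable drift and a continuous diffusion coefficient, provided that this coefficient is non-degenerate at the terminal time with positive probability.
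\end{abstract}

\tableofcontents

\section{Introduction}

The signature describes a path by its iterated integrals, and it is a common choice of features for regression on path space. Once time is included among the coordinates of the path, two facts justify this choice.

\begin{enumerate}[label=(\roman*)]
\item \textbf{The features determine the path}, up to its starting point \cite{HL}.
\item \textbf{Their linear combinations form an algebra.} By the Stone--Weierstrass theorem, they approximate continuous functionals on compact sets of paths with a common starting point \cite{LLN}.
\end{enumerate}

We use the notation of Bourdon, Jourdain and Andr\`es \cite{BJA}. Fix $T>0$ and $d\ge1$, and let $\N=\{0,1,\dots\}$. Words are written in the alphabet $\{\word{0},\dots,\word{d}\}$. The empty word is $\emptyword$, the length of $\word{w}$ is $\|\word{w}\|$, and $\word{0}_k$ consists of $k$ zeros. The sets $\W_N$ and $\W_{\le N}$ contain the words of length $N$ and of length at most $N$. The subset $\W^*_{\le N}\subset\W_{\le N}$ contains those that do not end with $\word{0}$, including $\emptyword$. For a set of words $B$, we write $\Span(B)$ for the real vector space with basis $B$.

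\begin{definition}[Time-augmented signature]
Let $X=(X^{\word{1}},\dots,X^{\word{d}})$ be a continuous semimartingale on $[0,T]$, and put $X^{\word{0}}_t=t$. Its time-augmented signature is given by the Stratonovich integrals
\[
\sig^{\emptyword}_t=1,\qquad
\sig^{\word{wi}}_t=\int_0^t\sig^{\word{w}}_s\circ dX^{\word{i}}_s,
\qquad \word{i}\in\{\word{0},\dots,\word{d}\}.
\]
The linear extension of $\word{w}\mapsto\sig^{\word{w}}_t$ is written $\ell\mapsto\langle\ell,\sig_t\rangle$.
\end{definition}

\begin{definition}[Shuffle product]
The bilinear operation $\shuffle$ is determined by the rules $\word{w}\shuffle\emptyword=\emptyword\shuffle\word{w}=\word{w}$ and
$\word{wi}\shuffle\word{vj}=(\word{w}\shuffle\word{vj})\word{i}+(\word{wi}\shuffle\word{v})\word{j}$.
\end{definition}

By Stratonovich integration by parts, products of signature components obey the same recursion. This gives the classical identity $\sig^{\word{w}}_t\sig^{\word{v}}_t=\langle\word{w}\shuffle\word{v},\sig_t\rangle$, of which we need the case
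\begin{equation}\label{eq:shuffle}
\frac{t^k}{k!}\,\sig^{\word{w}}_t=\langle\word{w}\shuffle\word{0}_k,\sig_t\rangle .
\end{equation}

The coefficients of a regression are identifiable only if the features are linearly independent. For the features $(\sig^{\word{w}}_T)_{\word{w}\in\W_{\le N}}$ with $N\ge1$ this fails, since \eqref{eq:shuffle} expresses all of them through those of length $N$. The following notion, from \cite[Definition 5]{BJA}, describes the ways of removing this redundancy.

\begin{definition}[Basis of words]\label{def:basis}
A set $B\subset\W_{\le N}$ is a basis of words for $\W_N$ when the elements $\word{w}\shuffle\word{0}_{N-\|\word{w}\|}$, $\word{w}\in B$, form a basis of $\Span(\W_N)$.
\end{definition}

The question is whether the law of $X$ creates further relations. For $d=1$, Dupire and Tissot-Daguette \cite[Theorem 3.9]{DT} showed that $\W^*_{\le N}$ indexes a basis when the components are regarded as functions on path space. The almost-sure statement for uniformly elliptic diffusions is \cite[Theorem 4]{BJA}. Its proof has two parts. The first transfers a linear relation from $X$ to Brownian motion. It uses the continuity theorems of rough path theory, the support theorem of \cite{LQZ}, a controllability argument and the convergence of piecewise affine approximations. The second part settles the Brownian case by computing the conditional expectations of all the components. For Gaussian processes one can also exploit orthogonality. The time-augmented Brownian signature is orthogonalized in \cite{CFLLOT}, Brownian iterated integrals are handled by It\^o's isometry in \cite[Appendix B]{LLL}, and a scalar fractional Brownian motion is treated by Wiener chaos in \cite{Xod}. These arguments depend on the Gaussian structure of the process.

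\subsection*{Contributions.}
We prove \cite[Theorem 4]{BJA} directly, without rough paths, support theorems, chaos expansions or a reduction to Brownian motion. The idea is to let the letter $\word{0}$ act by multiplication by $T-t$. Words ending with $\word{0}$ then contribute nothing at time $T$. A non-constant combination of the other words is a stochastic integral whose integrand contains a factor $(T-t)^k$, and the remaining factor is non-zero at $T$ by induction. The noise arriving just before $T$ then prevents the integral from taking a prescribed value. This argument needs weaker assumptions than \cite{BJA} and gives a stronger conclusion (Theorem \ref{thm:ito}).

Several ingredients come from earlier work. Freezing the diffusion coefficient on a short final interval, to obtain a conditionally Gaussian variable, is the method of Fournier and Printems \cite{FP}. Lemma \ref{lem:atom} is a weighted, qualitative version of it. Expansions of fixed-horizon functionals in iterated Stratonovich integrals with deterministic kernels appear in \cite{DT}. The final count is that of \cite[Remark 5(i)]{BJA}, and \cite[Lemma 5]{BJA} removes last letters inductively from Brownian relations that hold at \emph{all} times. What we add is a way to run such an induction at the \emph{single} time $T$. No result of these papers is assumed. We use only basic properties of stochastic integrals and equations, as in \cite[Chapters IV and IX]{RY}.

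\subsection*{Outline.}
Section \ref{sec:results} states the theorem of \cite{BJA} and its extension. Section \ref{sec:proofs} proves both.

\section{Main results}\label{sec:results}

Random variables are identified when they agree almost surely. Spans and linear independence are understood in this sense.

\begin{theorem}[{\cite[Theorem 4]{BJA}}]\label{thm:sde}
Let $\beta$ be an $m$-dimensional Brownian motion and $Y$ an independent random vector in $\R^d$. Suppose that $b:[0,T]\times\R^d\to\R^d$ is $C^3$, that $\sigma:[0,T]\times\R^d\to\R^{d\times m}$ is $C^4$, that both have linear growth, and that $\sigma\sigma^\top\ge\lambda I_d$ everywhere for some $\lambda>0$. Let $X$ solve
\[
dX_t=\sigma(t,X_t)\,d\beta_t+b(t,X_t)\,dt,\qquad X_0=Y.
\]
Then, for every $N\in\N$ and every basis of words $B$ for $\W_N$, the family $(\sig^{\word{w}}_T)_{\word{w}\in B}$ is a basis of $\Span(\sig^{\word{w}}_T\mid\word{w}\in\W_{\le N})$.
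\end{theorem}

The proof uses neither the smoothness of the coefficients nor the Markov property, so we give it for It\^o processes. From now on, $(\Omega,\mathcal F,(\mathcal F_t)_{t\le T},\Prob)$ satisfies the usual conditions and carries an $m$-dimensional $(\mathcal F_t)$-Brownian motion $\beta$. The Euclidean norm is written $|\cdot|$.

\begin{theorem}\label{thm:ito}
Let $X$ be an $\R^d$-valued It\^o process, $dX_t=\sigma_t\,d\beta_t+b_t\,dt$, where $\sigma$ is adapted and continuous on $[0,T]$, and $b$ is progressively measurable with $\int_0^T|b_t|^2dt<\infty$ a.s. Set
\[
E=\{\sigma_T\sigma_T^\top\text{ is invertible}\}
\]
and assume that $\Prob(E)>0$. Then, for every $N\in\N$ and every basis of words $B$ for $\W_N$, the family $(\sig^{\word{w}}_T)_{\word{w}\in B}$ is a basis of $\Span(\sig^{\word{w}}_T\mid\word{w}\in\W_{\le N})$. Moreover, for each $c\in\R^B\setminus\{0\}$,
\begin{equation}\label{eq:strong}
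\sum_{\word{w}\in B}c_{\word{w}}\sig^{\word{w}}_T\neq0\quad\text{a.s. on }E.
\end{equation}
\end{theorem}

\begin{remark}
Linear independence says that no hyperplane through the origin has probability one under the law of $(\sig^{\word{w}}_T)_{\word{w}\in B}$. When $\Prob(E)=1$, as in Theorem \ref{thm:sde}, \eqref{eq:strong} says that each such hyperplane has probability zero. Conditioning on the earlier copies, one sees that $(d+1)^N$ independent copies of this vector then form an invertible design matrix almost surely.
\end{remark}

\begin{remark}
Two examples explain the assumptions. In both, $d=m=N=1$, $B=\{\emptyword,\word{1}\}$ and $\sig^{\word{1}}_T=0$.
\begin{enumerate}[label=(\roman*)]
\item The process $X_t=(T-t)\beta_t$ has continuous coefficients, and $\sigma_t=T-t$ vanishes only at $T$. Non-degeneracy on $[0,T)$ is therefore not enough.
\item The Brownian bridge from $0$ to $0$ has $\sigma=1$ and a centered Gaussian drift $b_t=-X_t/(T-t)$ of variance at most $1/(T-t)$. Thus $\int_0^T|b_t|^pdt<\infty$ a.s. for $1\le p<2$, and the exponent $2$ cannot be lowered.
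\end{enumerate}
\end{remark}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:sde}}

Take the usual augmentation of the filtration generated by $Y$ and $\beta$. By independence, $\beta$ is a Brownian motion in this filtration. The coefficients are locally Lipschitz with linear growth, so $X$ is a continuous adapted process on $[0,T]$, and so are $\sigma_t=\sigma(t,X_t)$ and $b_t=b(t,X_t)$. Ellipticity gives $E=\Omega$, and Theorem \ref{thm:ito} applies. \qed

\subsection{Proof of Theorem \ref{thm:ito}}

Attach a process $J^{\word{w}}$ to each word by the rules
\begin{equation}\label{eq:J}
J^{\emptyword}_t=1,\qquad
J^{\word{w0}}_t=(T-t)\,J^{\word{w}}_t,\qquad
J^{\word{wi}}_t=\int_0^tJ^{\word{w}}_s\circ dX^{\word{i}}_s\quad(\word{i}\ne\word{0}).
\end{equation}
The second rule turns a process $\langle\ell,\sig\rangle$ into $\langle T\ell-\ell\shuffle\word{0},\sig\rangle$, by \eqref{eq:shuffle}. The third turns it into $\langle\ell\word{i},\sig\rangle$. Hence
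\begin{equation}\label{eq:Jspan}
J^{\word{w}}=\langle\ell_{\word{w}},\sig\rangle
\quad\text{for some }\ell_{\word{w}}\in\Span(\W_{\le\|\word{w}\|}).
\end{equation}
We deduce the theorem from the next statement, which is proved in Section \ref{sec:prop}.

\begin{proposition}\label{prop:J}
Let $N\in\N$, and let $(c_{\word{w}})_{\word{w}\in\W^*_{\le N}}$ be real numbers, not all zero. Then $\sum_{\word{w}}c_{\word{w}}J^{\word{w}}_T\ne0$ a.s. on $E$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:ito}]
Consider the column vectors $\mathbf S=(\sig^{\word{w}}_T)_{\word{w}\in B}$ and $\mathbf J=(J^{\word{w}}_T)_{\word{w}\in\W^*_{\le N}}$. Both have $\operatorname{Card}(\W_N)$ entries: the first by Definition \ref{def:basis}, and the second because appending zeros is a bijection from $\W^*_{\le N}$ to $\W_N$.

By \eqref{eq:shuffle}, each $\sig^{\word{w}}_T$ with $\word{w}\in\W_{\le N}$ is a non-zero multiple of $\langle\word{w}\shuffle\word{0}_{N-\|\word{w}\|},\sig_T\rangle$, and this shuffle lies in $\Span(\W_N)$. By Definition \ref{def:basis}, the entries of $\mathbf S$ therefore span $\Span(\sig^{\word{w}}_T\mid\word{w}\in\W_{\le N})$. In particular, \eqref{eq:Jspan} gives $\mathbf J=M\mathbf S$ for a deterministic square matrix $M$.

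Since $\Prob(E)>0$, the entries of $\mathbf J$ are linearly independent by Proposition \ref{prop:J}, so $M$ is invertible. For $c\ne0$, the variable $c^\top\mathbf S=c^\top M^{-1}\mathbf J$ is then a non-trivial combination of the entries of $\mathbf J$. Proposition \ref{prop:J} yields \eqref{eq:strong}, and hence the linear independence of the entries of $\mathbf S$.
\end{proof}

\subsubsection{Proof of Proposition \ref{prop:J}}\label{sec:prop}

We need one probabilistic fact, which is proved last.

\begin{lemma}\label{lem:atom}
Let $H$ be a continuous adapted $\R^m$-valued process on $[0,T]$, and let $K$ be a progressively measurable real process with $\int_0^TK_s^2\,ds<\infty$ a.s. For $a\in\R$ and $k\in\N$, the random variable
\begin{equation}\label{eq:F}
F=a+\int_0^T(T-s)^k\,(H_s\cdot d\beta_s+K_s\,ds)
\end{equation}
is non-zero a.s. on $\{H_T\ne0\}$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:J}]
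We argue by induction on $N$. Put $F=\sum_{\word{w}}c_{\word{w}}J^{\word{w}}_T$, and set $c_{\word{w}}=0$ for $\word{w}\notin\W^*_{\le N}$. If $c_{\emptyword}$ is the only non-zero coefficient, then $F$ is a non-zero constant. This covers $N=0$, and we now exclude this case.

\medskip\noindent
\textbf{First step: factoring out a power of $T-s$.}
Each non-empty word with a non-zero coefficient can be written uniquely as $\word{v}\word{0}_r\word{i}$, with $\word{v}\in\W^*_{\le N-1}$, $r\in\N$ and $\word{i}\ne\word{0}$. Let $k$ be the smallest $r$ that occurs. Each of these words ends with $\word{0}_k\word{i}$ for some $\word{i}\neq\word{0}$, so \eqref{eq:J} gives
\[
F=c_{\emptyword}+\sum_{\word{i}\ne\word{0}}\int_0^T(T-s)^kZ^{\word{i}}_s\circ dX^{\word{i}}_s,
\qquad\text{where}\quad
Z^{\word{i}}=\sum_{\word{u}\in\W_{\le N-1}}c_{\word{u}\word{0}_k\word{i}}\,J^{\word{u}}.
\]
Write $Z=(Z^{\word{1}},\dots,Z^{\word{d}})^\top$, and let $[\cdot,\cdot]$ denote quadratic covariation. In It\^o form, $F$ is given by \eqref{eq:F} with
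\[
a=c_{\emptyword},\qquad H_s=\sigma_s^\top Z_s,\qquad
K_s=Z_s\cdot b_s+\frac12\sum_{\word{i}\ne\word{0}}\frac{d}{ds}[Z^{\word{i}},X^{\word{i}}]_s .
\]
The derivatives exist and are continuous. Indeed, $Z^{\word{i}}$ is a linear combination of signature components by \eqref{eq:Jspan}, we have $d[\sig^{\word{wj}},X^{\word{i}}]_s=\sig^{\word{w}}_s(\sigma_s\sigma_s^\top)_{\word{ji}}\,ds$ for $\word{j}\ne\word{0}$, and the other components have finite variation. Thus $H$ and $K$ satisfy the assumptions of Lemma \ref{lem:atom}.

\medskip\noindent
\textbf{Second step: evaluating at $T$.}
Since $J^{\word{u}}_T=0$ whenever $\word{u}$ ends with $\word{0}$,
\[
Z^{\word{i}}_T=\sum_{\word{v}\in\W^*_{\le N-1}}c_{\word{v}\word{0}_k\word{i}}\,J^{\word{v}}_T .
\]
By the choice of $k$, this sum has a non-zero coefficient for at least one $\word{i}$. The induction hypothesis gives $Z_T\ne0$ a.s. on $E$. On $E$ the matrix $\sigma_T^\top$ is injective, so $H_T\ne0$ a.s. on $E$. By Lemma \ref{lem:atom}, $F\ne0$ a.s. on $E$.
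\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:atom}]
For $t<T$, let $f_t(s)=\kappa_t(T-s)^k$, where the constant $\kappa_t>0$ is chosen so that $\int_t^Tf_t(s)^2ds=1$. Splitting \eqref{eq:F} at time $t$ gives $\kappa_tF=G_t+R_t$, where
\begin{align*}
G_t&=\kappa_ta+\int_0^tf_t(s)\,(H_s\cdot d\beta_s+K_s\,ds)+H_t\cdot\int_t^Tf_t(s)\,d\beta_s,\\
R_t&=\int_t^Tf_t(s)\,(H_s-H_t)\cdot d\beta_s+\int_t^Tf_t(s)K_s\,ds .
\end{align*}
As $t\uparrow T$, the remainder $R_t$ tends to $0$ in probability. Indeed, its first term has quadratic variation at most $\sup_{s\in[t,T]}|H_s-H_t|^2$, its second term has absolute value at most $(\int_t^TK_s^2\,ds)^{1/2}$ by the Cauchy--Schwarz inequality, and both bounds tend to $0$ a.s.\footnote{We use the standard bound $\Prob(|L_T|>\eta)\le\Prob([L,L]_T\ge\rho)+\rho/\eta^2$, valid for $\eta,\rho>0$ and any continuous local martingale $L$ starting from $0$. To obtain it, stop $L$ when its quadratic variation reaches $\rho$ and apply Chebyshev's inequality.}

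Conditionally on $\mathcal F_t$, the variable $G_t$ is Gaussian with variance $|H_t|^2$. For $\delta>0$, its conditional density is thus at most $1/(2\delta)$ on the event $\{|H_t|>\delta\}$. Since $F=0$ forces $|G_t|=|R_t|$, for every $\eta>0$ we get
\[
\Prob(F=0,\ |H_t|>\delta)
\le\Prob(|R_t|>\eta)+\Prob(|G_t|\le\eta,\ |H_t|>\delta)
\le\Prob(|R_t|>\eta)+\frac{\eta}{\delta}.
\]
Let $t\uparrow T$. By the continuity of $H$ and Fatou's lemma, $\Prob(F=0,\ |H_T|>\delta)\le\eta/\delta$. Letting $\eta\downarrow0$ and then $\delta\downarrow0$ gives $\Prob(F=0,\ H_T\ne0)=0$.
\end{proof}

\end{document}
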